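\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\newcommand\I{{\bf 1}}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Optimal uniform approximation of the empirical process of intermittent maps under long-range dependence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker, Dehling and Taqqu proved that, for $\gamma\in[1/2,1)$, the empirical process of the Liverani--Saussol--Vaienti map converges in ${\mathbb L}^2$ to a degenerate process, and they asked what happens in $D([0,1])$. We approximate the unnormalized empirical process, uniformly on $[0,1]$, by an explicit functional of one Poisson process. The error is of order $\sqrt n$ for every $\gamma\in[1/2,1)$, and no coupling does better. It follows that the degenerate limit holds uniformly outside a boundary layer at the neutral fixed point, whose size we determine, and fails inside it. We deduce the limit law of the Kolmogorov--Smirnov statistic, which is not the one suggested by the ${\mathbb L}^2$ limit. We also give a necessary and sufficient condition for almost sure rates in the uniform norm.
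\end{abstract}

\section{Introduction and main results.}\label{intro}

Let $\gamma\in(0,1)$, and let $T$ be the map of Liverani, Saussol and Vaienti (1999):
$$
T(x)=\begin{cases}x(1+2^\gamma x^\gamma)&\text{if }x\in[0,1/2),\\ 2x-1&\text{if }x\in[1/2,1].\end{cases}
$$
It preserves a unique absolutely continuous probability $\nu$. The density $h$ of $\nu$ is Lipschitz away from $0$, and $x^\gamma h(x)$ lies between two positive constants. We put $F(t)=\nu([0,t])$ and study, on the probability space $([0,1],\nu)$, the empirical process
$$
G_n(t)=\frac1n\sum_{k=1}^n\big(\I_{T^k\le t}-F(t)\big),\qquad t\in[0,1].
$$
The following results are known.
\begin{enumerate}
\item {\em Birkhoff sums.} Let $f$ be H\"older with $f(0)\neq\nu(f)$. Gou\"ezel (2004) showed that the centered Birkhoff sums of $f$ have a normal limit at scale $\sqrt{n\log n}$ if $\gamma=1/2$, and a stable limit at scale $n^\gamma$ if $\gamma>1/2$. Melbourne and Zweim\"uller (2015) proved the functional version of the stable limit theorem.
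\item {\em The empirical process for $\gamma<1/2$.} Here $\sqrt nG_n$ converges for the uniform topology to a Gaussian process (Dedecker (2010)), and a strong approximation holds (Dedecker, Merlev\`ede and Rio (2013)).
\item {\em The empirical process for $\gamma\ge1/2$.} This is the long-range dependent case. Let
$$
r_n=\sqrt{n/\log n}\quad\text{if }\gamma=1/2,\qquad r_n=n^{1-\gamma}\quad\text{if }\gamma>1/2 .
$$
The main theorem of Dedecker, Dehling and Taqqu (2015) states that
\begin{equation}\label{DDT}
r_nG_n\ \text{ converges in distribution in }{\mathbb L}^2([0,1],dt)\text{ to }\ (1-F)\,\xi,
\end{equation}
where $\xi$ is a real random variable, normal if $\gamma=1/2$ and $1/\gamma$-stable otherwise. Dedecker and Merlev\`ede (2015, 2017) then obtained moment and deviation bounds for the ${\mathbb L}^q$ norms of $G_n$, $q<\infty$, and for the Wasserstein distance.
\end{enumerate}

For long-range dependent Gaussian sequences (Dehling and Taqqu (1989)) and linear processes (Surgailis (2002)), the degenerate limit is attained uniformly. Dedecker, Dehling and Taqqu asked whether their results also hold in $D([0,1])$. As far as we know, no limit theorem for $\sup_t|G_n(t)|$ has been obtained when $\gamma\ge1/2$.

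Since $G_n(0)=0$ and $1-F(0)=1$, the limit in \eqref{DDT} must be corrected near $0$. We shall find the correction, and see that it changes the limit law of the supremum. From now on $\gamma\in[1/2,1)$, and $\|\cdot\|_\infty$ is the supremum norm on $[0,1]$. Set
$$
\kappa=\frac{h(1/2)}2,\qquad \sigma=\frac1\gamma\Big(\frac{h(1/2)}4\Big)^\gamma .
$$
Let $N$ be a standard Poisson process with jump times $\Gamma_1<\Gamma_2<\cdots$. Put $\tilde N(u)=N(u)-u$ and
\begin{equation}\label{Lambda}
\Lambda(y)=\gamma\int_0^y\frac{\tilde N(u)}{u^{1+\gamma}}\,du=\sum_{i\ge1}\big(\Gamma_i^{-\gamma}-y^{-\gamma}\big)_+-\frac{\gamma}{1-\gamma}\,y^{1-\gamma}.
\end{equation}
Our approximating processes are, for $s>0$,
\begin{equation}\label{A}
A_s(t)=\sigma s^\gamma\big(\Lambda(\kappa st)-F(t)\Lambda(\kappa s)\big),\qquad t\in[0,1].
\end{equation}
If $\gamma>1/2$, the integral defining $\Lambda(\infty)$ converges absolutely almost surely. We then let $n_*$ be the positive solution of
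\begin{equation}\label{nstar}
n_*+\sigma n_*^\gamma\Lambda(\infty)=n .
\end{equation}
It is unique, because $s\mapsto s+\sigma s^\gamma\Lambda(\infty)$ vanishes at $0$ and is either increasing or convex. Note that $n_*$ is a function of $N$ alone. We write $O_P(a_n)$ for a sequence which is tight after division by $a_n$.

\begin{thm}\label{main}
For each $n$, one can construct $G_n$ and a standard Poisson process $N$ on a common probability space in such a way that:
\begin{enumerate}
\item If $\gamma=1/2$, then $\|nG_n-A_n\|_\infty=O_P(\sqrt n)$.
\item If $\gamma\in(1/2,1)$, then
$$
\|nG_n-A_{n_*}\|_\infty=O_P(\sqrt n)\quad\text{and}\quad\|nG_n-A_n\|_\infty=O_P\big(\max(\sqrt n,n^{2\gamma-1})\big).
$$
\end{enumerate}
The three rates are optimal. More precisely, if $e_n$ is one of the three distances and $\rho_n$ is the corresponding rate, then for every sequence of couplings of $G_n$ and $N$,
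\begin{equation}\label{lower}
\lim_{c\to0}\limsup_{n\to\infty}\p(e_n\le c\rho_n)=0 .
\end{equation}
\end{thm}

\begin{rem}\label{r:xi}
The errors are negligible compared with $n/r_n$, and Theorem \ref{main} implies \eqref{DDT} (see Section \ref{s:weak}). If $\gamma=1/2$, then $\xi$ is centered normal with variance $\sigma^2=h(1/2)$. If $\gamma>1/2$, then $\xi=\sigma\Lambda(\infty)=\sigma\int_0^\infty u^{-\gamma}d\tilde N(u)$. This variable is centered, $1/\gamma$-stable and totally skewed to the right, with scale parameter $\sigma(\Gamma(1-1/\gamma)\cos(\pi/(2\gamma)))^\gamma$. These are the constants found by Dedecker, Dehling and Taqqu.
\end{rem}

\begin{rem}
Among its first $n$ steps, the orbit jumps from $[1/2,1]$ into a small interval $[0,x]$ about $\kappa nx$ times. The process $N$ describes these entrances. Long stays near $0$ leave less time for the other excursions, and the effective sample size $n_*$ accounts for this. By \eqref{lower}, one can replace $n_*$ by $n$ without losing the rate $\sqrt n$ exactly when $\gamma\le3/4$.
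\end{rem}

\begin{rem}
The upper bounds of Theorem \ref{main}, and hence the corollaries below, also hold when the initial point has any absolutely continuous law (see Item 1 of Section \ref{s:facts}).
\end{rem}

For the almost sure behavior, the passage from ${\mathbb L}^2$ to the uniform norm costs nothing, and there is an exact criterion.

\begin{thm}\label{as}
Let $(b_n)$ be positive and nondecreasing. If $\gamma=1/2$, assume also that $b_n/\sqrt{n\log n}$ is nondecreasing for large $n$.
\begin{enumerate}
\item If $\sum_nb_n^{-1/\gamma}<\infty$, then $n\|G_n\|_\infty/b_n\to0$ almost everywhere.
\item If $\sum_nb_n^{-1/\gamma}=\infty$, then $\limsup_n(n/b_n)\int_0^1|G_n(t)|\,dt=\infty$ almost everywhere.
\end{enumerate}
\end{thm}

\begin{rem}
For $\gamma>1/2$, the series is the one used by Dedecker, Dehling and Taqqu for the ${\mathbb L}^2$ norm. For $\gamma=1/2$, their condition allows $b_n=\sqrt{n\log n}\,(\log n)^\delta$ with $\delta>1/2$. Theorem \ref{as} shows that $\sqrt{n\log n}\,(\log\log n)^\delta$ is admissible if and only if $\delta>1/2$. Criteria of this type for independent variables go back to Feller (1946). For a single observable, see Dedecker, Gou\"ezel and Merlev\`ede (2010), and B\'alint and Terhesiu (2024) for the Lorentz gas, which also has the scale $\sqrt{n\log n}$.
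\end{rem}

The proofs do not use \eqref{DDT}, but they rely on several known ideas. We pass to an induced map, as Gou\"ezel (2004) does. Poisson limits have been used to prove stable laws for dynamical systems by Tyran-Kami\'nska (2010), and rare visits near the neutral point were studied by Freitas, Freitas, Todd and Vaienti (2016). For independent variables, representations like \eqref{Lambda} are due to LePage, Woodroofe and Zinn (1981) and Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason (1986). Our two main steps are Proposition \ref{coupling} and Lemma \ref{time}. The first builds the whole orbit from a planar Poisson process, in the spirit of Freedman's (1974) embedding of dependent events. The second handles the random number of excursions without loss in the rate.

\section{Application to the weak convergence for the uniform topology.}\label{s:weak}

Let $\Lambda_n(t)=\Lambda(\kappa nt)/\sqrt{\log n}$ if $\gamma=1/2$, and $\Lambda_n(t)=\Lambda(\kappa nt)$ if $\gamma>1/2$. By Theorem \ref{main},
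\begin{equation}\label{first}
\big\|r_nG_n-\sigma(\Lambda_n-F\Lambda_n(1))\big\|_\infty\to0\quad\text{in probability.}
\end{equation}
If $\gamma>1/2$, then $\Lambda$ is continuous on $[0,\infty]$. In particular, at the points $t=y/(\kappa n)$, the process $r_nG_n$ has the nondegenerate limit $\sigma\Lambda(y)$.

If $\gamma=1/2$, an integration by parts gives, for $y\ge1$,
$$
\Lambda(y)=\Lambda(1)+\tilde N(1)-\frac{\tilde N(y)}{\sqrt y}+\int_{(1,y]}\frac{d\tilde N(u)}{\sqrt u}.
$$
By the law of the iterated logarithm, the third term is $O_P(\sqrt{\log\log n})$ uniformly in $y\in[1,\kappa n]$. The last term is a martingale with independent increments, jumps bounded by $1$ and variance $\log y$. The functional central limit theorem therefore gives
\begin{equation}\label{BM}
\{\Lambda_n(n^{u-1}),\,u\in[0,1]\}\ \text{ converges in distribution in $C([0,1])$ to }B,
\end{equation}
where $B$ is a standard Brownian motion. Moreover $\sup_{t\le1/n}|\Lambda_n(t)|\to0$ in probability.

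\begin{cor}\label{c:weak}
Let $t_n\in[0,1/2]$. There exist real random variables $\xi_n$ such that
\begin{equation}\label{deg}
\sup_{t_n\le t\le1}\big|r_nG_n(t)-(1-F(t))\xi_n\big|\to0\quad\text{in probability}
\end{equation}
if and only if
$$
\frac{\log t_n}{\log n}\to0\quad\text{when }\gamma=1/2,\qquad nt_n\to\infty\quad\text{when }\gamma>1/2 .
$$
In that case $\xi_n$ converges in distribution to $\xi$. Moreover:
\begin{enumerate}
\item $r_nG_n$ converges in distribution to $(1-F)\xi$ for the uniform norm on $[\varepsilon,1]$, for every $\varepsilon>0$. It also converges in ${\mathbb L}^p(m)$, for every $p\in[1,\infty)$ and every finite measure $m$ on $(0,1]$.
\item No subsequence of $r_nG_n$ converges in distribution in $D([0,1])$, for the uniform, $J_1$ or $M_1$ topology.
\end{enumerate}
\end{cor}

\begin{proof}
Under the condition on $t_n$, $\sup_{t\ge t_n}|\Lambda_n(t)-\Lambda_n(1)|\to0$ in probability, by \eqref{BM} or by the continuity of $\Lambda$ at infinity. Hence \eqref{first} gives \eqref{deg} with
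$$
\xi_n=r_nG_n(1/2)/(1-F(1/2))=\sigma\Lambda_n(1)+o_P(1).
$$

Conversely, assume \eqref{deg}. Taking $t=1/2$ shows that $\xi_n=\sigma\Lambda_n(1)+o_P(1)$. Thus $\Lambda_n(1)-\Lambda_n(t'_n)\to0$ in probability for any $t_n'\in[t_n,1]$. If the condition on $t_n$ fails, then along a subsequence we may take $t'_n=n^{-\delta}$ for some $\delta\in(0,1)$ when $\gamma=1/2$, and $t_n'=y/(\kappa n)$ for some $y>0$ when $\gamma>1/2$. The limit in law is $B(1)-B(1-\delta)$ in the first case and $\int_0^\infty\max(u,y)^{-\gamma}d\tilde N(u)$ in the second. Both have positive variance, a contradiction.

Item 1 follows from \eqref{deg} with $t_n=\varepsilon$, together with $r_n\|G_n\|_\infty=O_P(1)$ and $\lim_{\varepsilon\to0}m((0,\varepsilon])=0$. For Item 2, a limit $X$ would satisfy $X(0)=0$, while $X(t)$ would have the law of $(1-F(t))\xi$ for all $t$ outside a countable set. This contradicts the right continuity of $X$ at $0$.
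\end{proof}

\section{Application to the Kolmogorov--Smirnov statistic.}

\begin{cor}\label{c:KS}
The following convergences hold in distribution.
\begin{enumerate}
\item If $\gamma=1/2$,
$$
\sqrt{\frac n{\log n}}\,\|G_n\|_\infty\to\sqrt{h(1/2)}\,\sup_{u\in[0,1]}|B(u)|,\qquad
\sqrt{\frac n{\log n}}\,\sup_tG_n(t)\to\sqrt{h(1/2)}\,|B(1)| .
$$
\item If $\gamma\in(1/2,1)$,
$$
n^{1-\gamma}\|G_n\|_\infty\to\sigma\sup_{y\ge0}|\Lambda(y)|,\qquad
n^{1-\gamma}\sup_tG_n(t)\to\sigma\sup_{k\ge0}\Big(\sum_{i=1}^k\Gamma_i^{-\gamma}-\frac{k^{1-\gamma}}{1-\gamma}\Big).
$$
\end{enumerate}
\end{cor}

\begin{proof}
Let $t_n=1/\log n$. By \eqref{first}, up to a uniform error $o_P(1)$, the process $r_nG_n/\sigma$ equals $\Lambda_n$ on $[0,t_n]$ and $(1-F)\Lambda_n(t_n)$ on $[t_n,1]$. The latter function takes its values between $\Lambda_n(0)=0$ and $\Lambda_n(t_n)$. Also $\Lambda_n=\Lambda_n(t_n)+o_P(1)$ uniformly on $[t_n,1]$. Hence the supremum and the infimum of $r_nG_n/\sigma$ differ by $o_P(1)$ from those of $\Lambda_n$ on $[0,1]$.

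Item 1 now follows from \eqref{BM} and the reflection principle. In Item 2, the limits are $\sigma\sup|\Lambda|$ and $\sigma\sup\Lambda$. By \eqref{Lambda},
$$
\Lambda(y)=\max_{k\ge0}\Big(\sum_{i=1}^k\Gamma_i^{-\gamma}-ky^{-\gamma}-\frac\gamma{1-\gamma}y^{1-\gamma}\Big).
$$
For fixed $k$, the supremum in $y$ is obtained as $y\to k$. This gives the stated formula.
\end{proof}

\begin{rem}
From \eqref{DDT} one would expect $r_n\|G_n\|_\infty$ to converge to $|\xi|$. The true limit is at least $|\xi|$, and is strictly larger with positive probability, so the two laws differ. This is clear for $\gamma=1/2$. If $\gamma>1/2$, then on the event $\{N(1)=0\}$,
$$
\Lambda(1)=-\frac\gamma{1-\gamma},\qquad\Lambda(\infty)=-\frac1{1-\gamma}+\int_{(1,\infty)}u^{-\gamma}d\tilde N(u).
$$
The last integral is independent of this event, and its support is ${\mathbb R}$ because $\int_1^\infty u^{-\gamma}du=\infty$ (Sato (1999), Theorem 24.10). Hence $\p(|\Lambda(\infty)|<|\Lambda(1)|)>0$.
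\end{rem}

\section{Proof of Theorems \ref{main} and \ref{as}.}

The letter $C$ denotes positive constants depending only on $\gamma$. For finite $p$, $\|\cdot\|_p$ is the norm of ${\mathbb L}^p(\p)$. We discard the countably many points whose orbit meets $\{0,1/2,1\}$.

\subsection{Some general facts}\label{s:facts}

\noindent{\bf 1. Change of the initial law.} Let $S_k(t)=\sum_{i=0}^{k-1}\I_{T^ix\le t}$, where $x$ is the initial point. Then
\begin{equation}\label{S}
\|nG_n-(S_n-nF)\|_\infty\le1,\qquad S_k(1)=k,\qquad\|S_k-S_{k'}\|_\infty=|k-k'| .
\end{equation}
The system $(T,\nu)$ is exact (Young (1999)). So, if $x$ has an absolutely continuous law, the law of $T^kx$ tends to $\nu$ in total variation. Two such initial points $x,x'$ can therefore be coupled so that $T^kx=T^kx'$ for $k=\lfloor n^{1/4}\rfloor$, with probability tending to $1$. On this event the two versions of $S_n$ differ by at most $n^{1/4}$. By gluing couplings, it suffices to prove the upper bounds of Theorem \ref{main} for $S_n-nF$ and one absolutely continuous initial law. We shall use the law $\mu$ defined next.

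\medskip\noindent{\bf 2. The induced map.} Let $v:[0,1]\to[0,1/2]$ be the inverse of the left branch of $T$. For $\ell\ge0$, put $z_\ell=v^\ell(1)$ and $I_\ell=(z_{\ell+1},z_\ell]$. On $I_\ell$, let $R=\ell+1$ and $\hat T=T^{\ell+1}$. The inverse branches of $\hat T$ are $\phi_\ell(x)=v^\ell((1+x)/2)$, and $0<\phi_\ell'\le1/2$. We have $|I_\ell|=2^\gamma z_{\ell+1}^{1+\gamma}$, and the following estimates are standard (see Young (1999), Section 6):
\begin{equation}\label{z}
C^{-1}(\ell+1)^{-1/\gamma}\le z_\ell\le C(\ell+1)^{-1/\gamma},\qquad|(\log\phi_\ell')'|\le C .
\end{equation}
Since $\gamma<1$, it follows that
\begin{equation}\label{sums}
\sum_{\ell\ge0}\Big(z_\ell+|I_\ell|^{1/2}+\frac{z_\ell^{1/2}}{\ell+1}\Big)<\infty .
\end{equation}

The map $y\mapsto2y-1$ conjugates the first return map of $T$ on $[1/2,1]$ to $\hat T$. Hence $\hat T$ preserves the probability $\mu$ with density
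$$
q(x)=\frac r2\,h\Big(\frac{1+x}2\Big),\qquad\text{where } r=\frac1{\nu([1/2,1])}.
$$
This density is Lipschitz and positive on $[0,1]$, and $q(0)=\kappa r$. The map $\hat T$ is uniformly expanding with full branches and bounded distortion. Its transfer operator ${\mathcal L}f=\sum_\ell\phi_\ell'\cdot f\circ\phi_\ell$ thus has a spectral gap on the space $BV$ of functions of bounded variation (Rychlik (1983)): for some $\rho\in(0,1)$ and all $k\ge0$,
\begin{equation}\label{gap}
\Big\|{\mathcal L}^kf-q\int_0^1f(x)\,dx\Big\|_{BV}\le C\rho^k\|f\|_{BV}.
\end{equation}

\medskip\noindent{\bf 3. An identity.} Let the initial point $U_0$ have law $\mu$. Put $U_j=\hat T^jU_0$, $R_j=R(U_j)$, $\tau_m=R_0+\dots+R_{m-1}$, $H(x)=\mu([0,x])$ and
$$
Y_m(x)=\sum_{j=0}^{m-1}\big(\I_{U_j\le x}-H(x)\big).
$$
The invariance of $\nu$ reads $F(t)=F(v(t))+H(t)/r$. Iterating, $\sum_{\ell\ge0}H(v^\ell(t))=rF(t)$, and $t=1$ gives $\E(R_0)=r$. Also $\sum_{i<R(x)}\I_{T^ix\le t}=\sum_{\ell\ge0}\I_{x\le v^\ell(t)}$. Therefore
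$$
S_{\tau_m}(t)=mrF(t)+\sum_{\ell\ge0}Y_m(v^\ell(t)).
$$
Let $\osc_\ell(g)$ be the oscillation of a function $g$ on $[z_{\ell+1},z_\ell]$, and let $\omega(g)=\sum_{\ell\ge0}\osc_\ell(g)$. If $t\in I_k$, then $v^\ell(t)\in I_{k+\ell}$, so that
\begin{equation}\label{grid}
\Big|S_{\tau_m}(t)-mrF(t)-\sum_{\ell\ge k}Y_m(z_\ell)\Big|\le\omega(Y_m).
\end{equation}

\medskip\noindent{\bf 4. Conditional densities.} Let ${\mathcal F}_j=\sigma(R_0,\dots,R_{j-1})$. The conditional density $f_j$ of $U_j$ given ${\mathcal F}_j$ is proportional to $\phi'\cdot q\circ\phi$, where $\phi=\phi_{R_0-1}\circ\dots\circ\phi_{R_{j-1}-1}$. By \eqref{z} and the bound $\phi_\ell'\le1/2$, the functions $\log f_j$ are uniformly Lipschitz. Hence
\begin{equation}\label{fj}
C^{-1}\le f_j\le C,\qquad|f_j(x)-f_j(y)|\le C|x-y| .
\end{equation}
Moreover $f_0=q$ and $\E(f_{j+1}(x)|{\mathcal F}_j)={\mathcal L}f_j(x)$. Write
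$$
f_j-q=\sum_{k=0}^{j-1}d_{j,k},\qquad d_{j,k}={\mathcal L}^kf_{j-k}-{\mathcal L}^{k+1}f_{j-k-1}.
$$
The functions $d_{j,k}$ are continuous, so \eqref{gap} and \eqref{fj} give $|d_{j,k}(x)|\le C\rho^k$ for every $x$. For fixed $k$ and $x$, the sequence $(d_{j,k}(x))_{j>k}$ consists of martingale differences. Applying Doob's inequality and summing over $k$, we get
\begin{equation}\label{comp}
\sup_{x\in[0,1]}\Big\|\max_{m\le n}\Big|\sum_{j<m}(f_j(x)-q(x))\Big|\Big\|_2\le C\sqrt n .
\end{equation}

\medskip\noindent{\bf 5. The Poisson model.} Let $\Pi$ be a Poisson point process on $(0,\infty)^2$ with intensity $\kappa\,ds\,dx$. We call $s$ the time and $x$ the height of a point. Let $\lambda(dx)=2^{-\gamma}x^{-1-\gamma}dx$ and $a(x)=\lambda([x,\infty))=x^{-\gamma}/(\gamma2^\gamma)$. Define
$$
X_s(x)=\Pi\big((0,s]\times(0,x]\big)-\kappa sx,\qquad W_s(t)=\int_0^tX_s\,d\lambda,\qquad V_s=sF+W_s .
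$$
In terms of the points $(s_i,x_i)$ of $\Pi$,
\begin{equation}\label{jumps}
W_s(t)=\sum_{s_i\le s}\big(a(x_i)-a(t)\big)_+-\kappa s\int_0^tx\,\lambda(dx).
\end{equation}
For each fixed $s>0$, $N^s(u)=\Pi((0,s]\times(0,u/(\kappa s)])$ is a standard Poisson process. If $\Lambda^s$ is built from $N^s$ as in \eqref{Lambda}, a change of variables gives
\begin{equation}\label{scale}
W_s(t)=\sigma s^\gamma\Lambda^s(\kappa st).
\end{equation}

Since $|I_\ell|=2^\gamma z_{\ell+1}^{1+\gamma}$, we have $(z_{\ell+1}/z_\ell)^{1+\gamma}\le\lambda(I_\ell)\le1$, and so $0\le1-\lambda(I_\ell)\le C/(\ell+1)$. Also $\|X_s\|_\infty\le\omega(X_s)$, because $X_s(0+)=0$. Hence, for $t\in I_k$,
\begin{equation}\label{gridP}
\Big|W_s(t)-\sum_{\ell\ge k}X_s(z_\ell)\Big|\le\chi_s:=2\,\omega(X_s)+C\sum_{\ell\ge0}\frac{|X_s(z_\ell)|}{\ell+1}.
\end{equation}
Doob's inequality gives $\|\sup_{s\le n}|X_s(x)|\|_2\le C\sqrt{nx}$. Applied first in $s$ and then in $x$, it also gives $\|\sup_{s\le n}\osc_\ell(X_s)\|_2\le C\sqrt{n|I_\ell|}$. By \eqref{sums},
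\begin{equation}\label{chi}
\Big\|\sup_{s\le n}\chi_s\Big\|_2\le C\sqrt n .
\end{equation}

\subsection{Construction of the orbit from the Poisson process}

\begin{prop}\label{coupling}
One can construct $U_0$ with law $\mu$, as a function of $\Pi$, together with random variables $\Delta_n$ such that $\|\Delta_n\|_2\le C\sqrt n$ and, for all integers $k\ge0$ and all $s\in[0,n]$,
\begin{equation}\label{key}
\|S_k-V_s\|_\infty\le|k-V_s(1)|+\Delta_n .
\end{equation}
\end{prop}

\begin{proof}
{\em Construction.} Let $\Theta_0=0$. Suppose that $\Theta_j$ is a stopping time for the time filtration of $\Pi$, with associated $\sigma$-algebra ${\mathcal G}_j$, and that $R_0,\dots,R_{j-1}$ have been defined and are ${\mathcal G}_j$-measurable. They determine $f_j$ as in Item 4. Define the stopping time
$$
\Theta_{j+1}=\Theta_j+f_j(0)/\kappa,
$$
and put $\Pi_j(x)=\Pi((\Theta_j,\Theta_{j+1}]\times(0,x])$. Given ${\mathcal G}_j$, the process $\Pi_j$ is Poisson with rate $f_j(0)$. If $\zeta_j$ is its first jump, then $1-e^{-f_j(0)\zeta_j}$ is conditionally uniform on $[0,1]$. We define $R_j$ by
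$$
R_j>\ell\quad\Longleftrightarrow\quad1-e^{-f_j(0)\zeta_j}\le\int_0^{z_\ell}f_j(x)\,dx .
$$
Then $R_j$ is ${\mathcal G}_{j+1}$-measurable and $\p(R_j>\ell\,|\,{\mathcal G}_j)=\int_0^{z_\ell}f_j$. So the sequence $(R_j)$ has the same law as in Item 3. Since the $\phi_\ell$ are uniform contractions, it determines a point $U_0$, whose law is $\mu$. By \eqref{fj}, and by \eqref{comp} at $x=0$,
\begin{equation}\label{clock}
C^{-1}\le\Theta_{j+1}-\Theta_j\le C,\qquad\Big\|\max_{m\le n}|\Theta_m-mr|\Big\|_2\le C\sqrt n .
\end{equation}

{\em Comparison at the times $\Theta_m$.} Fix $\ell$ and set
$$
D_j=\I_{R_j>\ell}-\Pi_j(z_\ell)=\big(\I_{R_j>\ell}-\I_{\zeta_j\le z_\ell}\big)-\big(\Pi_j(z_\ell)-1\big)_+ .
$$
Given ${\mathcal G}_j$, the events $\{R_j>\ell\}$ and $\{\zeta_j\le z_\ell\}$ are nested. By \eqref{fj}, both have conditional probability $f_j(0)z_\ell+O(z_\ell^2)$. Furthermore
\begin{equation}\label{double}
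\E\big((\Pi_j(x)-1)_+^2\big)\le\E\big(\Pi_j(x)(\Pi_j(x)-1)\big)\le Cx^2 .
\end{equation}
Hence $\|D_j\|_2\le Cz_\ell$. Now $\{R_j>\ell\}=\{U_j\le z_\ell\}$, so that
$$
Y_m(z_\ell)-X_{\Theta_m}(z_\ell)=\sum_{j<m}\big(D_j-\E(D_j|{\mathcal G}_j)\big)+\int_0^{z_\ell}\sum_{j<m}(f_j(x)-q(x))\,dx .
$$
Using Doob's inequality for the first term and \eqref{comp} for the second,
\begin{equation}\label{match}
\Big\|\max_{m\le n}|Y_m(z_\ell)-X_{\Theta_m}(z_\ell)|\Big\|_2\le Cz_\ell\sqrt n .
\end{equation}
By \eqref{grid} and \eqref{gridP},
$$
\|S_{\tau_m}-V_{\Theta_m}\|_\infty\le|\Theta_m-mr|+\omega(Y_m)+\chi_{\Theta_m}+\sum_{\ell\ge0}|Y_m(z_\ell)-X_{\Theta_m}(z_\ell)| .
$$
The four terms are controlled respectively by \eqref{clock}, Proposition \ref{p:osc} of the appendix, \eqref{chi}, and \eqref{match} with \eqref{sums}. We obtain
\begin{equation}\label{atTheta}
\Big\|\max_{m\le n}\|S_{\tau_m}-V_{\Theta_m}\|_\infty\Big\|_2\le C\sqrt n .
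\end{equation}

{\em Other times.} Let $s\le n$ and $\Theta_m\le s<\Theta_{m+1}$, so that $m\le Cn$. Consider the lowest point of $\Pi$ with time in $(\Theta_m,\Theta_{m+1}]$. Let $m'=m$ if its time is larger than $s$, and $m'=m+1$ otherwise. This point does not contribute to $V_s-V_{\Theta_{m'}}$, and \eqref{jumps} gives
$$
\|V_s-V_{\Theta_{m'}}\|_\infty\le C+\eta_m,\qquad\text{where }\eta_m=\int_0^1(\Pi_m(x)-1)_+\,\lambda(dx).
$$
By \eqref{double}, $\|\eta_m\|_2\le C\int_0^1x\,\lambda(dx)\le C$. Hence $\|\max_{m\le Cn}\eta_m\|_2\le C\sqrt n$. Together with \eqref{atTheta}, this gives a variable $\Delta_n'$, not depending on $s$, such that $\|\Delta_n'\|_2\le C\sqrt n$ and $\|S_{\tau_{m'}}-V_s\|_\infty\le\Delta'_n$. At $t=1$ we get $|\tau_{m'}-V_s(1)|\le\Delta_n'$. By \eqref{S}, the inequality \eqref{key} holds with $\Delta_n=2\Delta_n'$.
\end{proof}

In the next two subsections, the error terms are uniform in $t\in[0,1]$.

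\subsection{Proof of the upper bound for $\gamma=1/2$.}

Let $\theta=\inf\{s:V_s(1)\ge n\}$, and recall that $V_s(1)=s+W_s(1)$. By Proposition \ref{p:dev} of the appendix, $\sup_{s\le2n}\|W_s\|_\infty=O_P(\sqrt{n\log n})$. So $|\theta-n|\le n^{2/3}$ with probability tending to $1$.

The smallest height of a point with time in $(0,2n]$ is exponential with rate $2\kappa n$. By \eqref{jumps}, the largest jump of $s\mapsto V_s(1)$ on $(0,2n]$ is therefore $O_P(\sqrt n)$. Hence $\theta+W_\theta(1)=n+O_P(\sqrt n)$, and \eqref{key} yields
$$
S_n-nF=(\theta-n)F+W_\theta+O_P(\sqrt n)=W_\theta-FW_\theta(1)+O_P(\sqrt n).
$$
The process $(W_s)$ has stationary increments. Apply Proposition \ref{p:dev} to its increments after time $n-n^{2/3}$, with $u=2n^{2/3}$ and $y=\sqrt n$. This gives $\|W_\theta-W_n\|_\infty=O_P(\sqrt n)$. Finally, by \eqref{scale}, $W_n-FW_n(1)$ is the process $A_n$ built from $N=N^n$. \qed

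\subsection{Proof of the upper bounds for $\gamma\in(1/2,1)$.}

Let $L_s=\int_0^\infty X_s\,d\lambda=\sigma s^\gamma\Lambda^s(\infty)$. This is a centered $1/\gamma$-stable L\'evy process with positive jumps, so $\sup_{s\le u}|L_s|=O_P(u^\gamma)$. Moreover
\begin{equation}\label{LW}
\Big\|\sup_{s\le2n}|L_s-W_s(1)|\Big\|_2\le C\sqrt n\int_1^\infty x^{-1/2-\gamma}dx\le C\sqrt n .
\end{equation}
The argument of the previous subsection would now shift the time by an amount of order $n^\gamma$. This costs $n^{\gamma^2}$, which is too much if $\gamma>1/\sqrt2$. Instead, we choose a random time at which the rescaled process $N^s$ is still almost a standard Poisson process.

\begin{lem}\label{time}
For each $n$, on an extension of the probability space, there are a random time $\hat s$ and a standard Poisson process $N$ such that, with probability tending to $1$,
$$
n/2\le\hat s\le2n,\qquad n\le\hat s+L_{\hat s}\le n+\sqrt n,\qquad N=N^{\hat s}.
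$$
\end{lem}

\begin{proof}
We may assume that $n$ is large. Put $Z_s=s+L_s$, $\varepsilon_n=1/\log n$, $J_n=[(1-\varepsilon_n)n,(1+\varepsilon_n)n]$ and
$$
{\mathcal T}_n=\{s\in J_n:\ Z_s\in[n,n+\sqrt n]\}.
$$
We first show that the event $E_n=\{|{\mathcal T}_n|\ge(1-2\varepsilon_n)\sqrt n\}$ has probability tending to $1$, where $|\cdot|$ is the Lebesgue measure.

Let $\theta=\inf\{s:Z_s\ge n\}$, so that $\theta=n+O_P(n^\gamma)$. The L\'evy process $Z$ has mean $1$ and is thus transient. By the strong Markov property, the expected time it spends in an interval of length $1$ is bounded by a constant. Its jumps larger than $y$ occur at rate $Cy^{-1/\gamma}$, so the compensation formula gives
$$
\p(Z_\theta-n>y)\le C\,\E\int_0^\infty\I_{Z_s\le n}\,(y+n-Z_s)^{-1/\gamma}ds\le C\sum_{k\ge0}(y+k)^{-1/\gamma}.
$$
Hence $Z_\theta-n=O_P(1)$. By the strong Markov property at $\theta$,
$$
\sup_{0\le u\le\sqrt n}|Z_{\theta+u}-n-u|=O_P(n^{\gamma/2})=o_P(\varepsilon_n\sqrt n).
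$$
So, with probability tending to $1$, the set ${\mathcal T}_n$ contains $[\theta+\varepsilon_n\sqrt n,\theta+(1-\varepsilon_n)\sqrt n]$. Thus $\p(E_n)\to1$.

Next, for $y\in{\mathbb R}$, let $\psi_y(s)=s+\sigma s^\gamma y$. We claim that, for every $y$,
\begin{equation}\label{jac}
\big|\{s\in J_n:\ \psi_y(s)\in[n,n+\sqrt n]\}\big|\le(1+C\varepsilon_n)\sqrt n .
\end{equation}
Indeed, if this set contains a point $s_0$, then $\sigma s_0^\gamma|y|\le2\varepsilon_nn$, and so $|\psi_y'-1|\le C\varepsilon_n$ on $J_n$.

Given $\Pi$, choose $\hat s$ uniformly in ${\mathcal T}_n$ if $E_n$ holds, and put $\hat s=n$ otherwise. For each fixed $s$, we have $Z_s=\psi_{\Lambda^s(\infty)}(s)$, and $N^s$ has the law of $N^1$. For any measurable set ${\mathcal A}$ of paths, Fubini's theorem and \eqref{jac} give
\begin{align*}
(1-2\varepsilon_n)\sqrt n\;\p\big(\{N^{\hat s}\in{\mathcal A}\}\cap E_n\big)
&\le\int_{J_n}\p\big(N^s\in{\mathcal A},\ Z_s\in[n,n+\sqrt n]\big)\,ds\\
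&=\int_{J_n}\p\big(N^1\in{\mathcal A},\ \psi_{\Lambda^1(\infty)}(s)\in[n,n+\sqrt n]\big)\,ds\\
&\le(1+C\varepsilon_n)\sqrt n\;\p(N^1\in{\mathcal A}).
\end{align*}
The total variation distance between the laws of $N^{\hat s}$ and $N^1$ is therefore at most $C\varepsilon_n+\p(E_n^c)$. A maximal coupling provides $N$.
\end{proof}

Let $\Lambda$, $A_s$ and $n_*$ be built from the process $N$ of Lemma \ref{time}. By \eqref{LW}, $V_{\hat s}(1)=n+O_P(\sqrt n)$. Hence \eqref{key} and \eqref{scale} give
\begin{equation}\label{hat}
S_n(t)=\hat sF(t)+\sigma\hat s^\gamma\Lambda(\kappa\hat st)+O_P(\sqrt n).
\end{equation}
The variable $K=\sup_y|\Lambda(y)|+\sup_uu^{-\gamma}|\tilde N(u)|$ is almost surely finite, and its law does not depend on $n$. Differentiating, we find that for all $t\in[0,1]$ and almost all $s$,
\begin{equation}\label{der}
\big|\partial_s\big(s^\gamma\Lambda(\kappa st)\big)\big|\le Ks^{\gamma-1}.
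\end{equation}
Let $\psi=\psi_{\Lambda(\infty)}$. With probability tending to $1$, we have $\psi(n/2)<n<\psi(2n)$ and $\psi'\ge1/2$ on $[n/2,2n]$. Since $\psi(n_*)=n$ and $\psi(\hat s)\in[n,n+\sqrt n]$ on the event of Lemma \ref{time}, it follows that $n_*\in[n/2,2n]$ and $|\hat s-n_*|\le2\sqrt n$ with probability tending to $1$. By \eqref{der}, we may replace $\hat s$ by $n_*$ in \eqref{hat}. Using \eqref{nstar}, we get
$$
S_n(t)-nF(t)=\sigma n_*^\gamma\big(\Lambda(\kappa n_*t)-F(t)\Lambda(\infty)\big)+O_P(\sqrt n).
$$
Here $\Lambda(\infty)$ may be replaced by $\Lambda(\kappa n_*)$, because
$$
\E\int_{\kappa n/2}^\infty|\tilde N(u)|u^{-1-\gamma}du\le Cn^{1/2-\gamma}.
$$
This proves the first bound of Item 2. By \eqref{nstar}, $n_*-n=O_P(n^\gamma)$, so \eqref{der} gives $\|A_{n_*}-A_n\|_\infty=O_P(n^{2\gamma-1})$. The second bound follows. \qed

\subsection{Proof of the optimality of the rates.}

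{\em The rate $\sqrt n$.} Let $\delta=z_\ell$ for some large $\ell$, and consider the linear form
$$
\Phi(g)=g\Big(\frac{1+\delta}2\Big)-g\Big(\frac12\Big)-H(\delta)\Big(g(1)-g\Big(\frac12\Big)\Big).
$$
It satisfies $|\Phi(g)|\le4\|g\|_\infty$ and $\Phi(F)=0$. We shall compare the laws of $\Phi(nG_n)$ and $\Phi(A_s)$, which do not depend on the coupling.

Take the orbit of Proposition \ref{coupling}, and let $m_n=\max\{m:\tau_m\le n\}\le n$. The visits to $(1/2,1]$ before time $n$ take place at the points $(1+U_j)/2$, $1\le j\le m_n$. Hence $|\Phi(S_n)-Y_{m_n}(\delta)|\le1$. By \eqref{match},
$$
\|Y_{m_n}(\delta)-X_{\Theta_{m_n}}(\delta)\|_2\le C\delta\sqrt n .
$$
By the ergodic theorem $m_n/n\to1/r$, so $\Theta_{m_n}/n\to1$ in probability by \eqref{clock}. By Donsker's theorem, $X_{\Theta_{m_n}}(\delta)/\sqrt n$ is then asymptotically centered normal with variance $\kappa\delta$. Returning to the initial law $\nu$ by Item 1 of Section \ref{s:facts}, we get
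$$
\limsup_n\p\big(|\Phi(nG_n)|\le2\delta^{3/4}\sqrt n\big)\le C\delta^{1/4}.
$$

On the other hand, $t\mapsto\sigma s^\gamma\Lambda(\kappa st)$ has derivative $2^{-\gamma}t^{-1-\gamma}\tilde N(\kappa st)$. Therefore
$$
\sup_{s\le2n}|\Phi(A_s)|\le C\delta\sup_{u\le2\kappa n}|\tilde N(u)|,
$$
and this exceeds $\delta^{3/4}\sqrt n$ with probability at most $C\delta^{1/4}$. If $\gamma>1/2$, recall that $\p(n_*\le2n)\to1$. For each of the three distances we conclude that
$$
\limsup_n\p\big(e_n\le\delta^{3/4}\sqrt n/4\big)\le C\delta^{1/4}.
$$
Letting $\ell\to\infty$ proves \eqref{lower} with $\rho_n=\sqrt n$.

\medskip\noindent{\em The rate $n^{2\gamma-1}$.} Let $\gamma>3/4$ and $e_n=\|nG_n-A_n\|_\infty$. Fix $\delta>0$ and put $t_n=\delta/n$. Let $E$ be the event that $N(\kappa\delta)=0$ and $T^k>t_n$ for $1\le k\le n$. An orbit can enter $[0,t_n]$ only from $[1/2,(1+t_n)/2]$, so
$$
\p(E^c)\le\kappa\delta+F(t_n)+n\,\nu\big([1/2,(1+t_n)/2]\big)\le C\delta+o(1).
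$$
On $E$, for a deterministic number $c_n$,
$$
nG_n(t_n)-A_n(t_n)=c_n+\sigma n^\gamma F(t_n)\Lambda(\kappa n).
$$
Now $n^\gamma F(t_n)\ge C^{-1}\delta^{1-\gamma}n^{2\gamma-1}$. Also, the distribution function of $\Lambda(\kappa n)$ converges uniformly to that of $\Lambda(\infty)$, which is continuous. Hence
$$
\lim_{c\to0}\limsup_n\p(e_n\le cn^{2\gamma-1})\le C\delta .
$$
As $\delta$ is arbitrary, the proof of Theorem \ref{main} is complete. \qed

\subsection{Proof of Theorem \ref{as}.}

Since $\mu$ is equivalent to the Lebesgue measure, we may work with the orbit of Proposition \ref{coupling}. By \eqref{S}, we may replace $nG_n$ by $\Sigma_n=S_n-nF$.

{\em Item 1.} Taking $s=k$ in \eqref{key} gives $\max_{k\le n}\|\Sigma_k\|_\infty\le2\sup_{s\le n}\|W_s\|_\infty+\Delta_n$. By Proposition \ref{p:dev} and Chebyshev's inequality, for $y\ge6$,
\begin{equation}\label{devS}
\p\Big(\max_{k\le n}\|\Sigma_k\|_\infty>y\Big)\le\frac{Cn}{y^{1/\gamma}}+C\,\I_{\gamma=1/2}\exp\Big(-\frac{y^2}{Cn\log y}\Big).
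\end{equation}
Take $n=2^{i+1}$ and $y=\varepsilon b_{2^i}$. The first term is summable in $i$, by Cauchy's condensation test.

If $\gamma=1/2$, write $b_n=\beta_n\sqrt{n\log n}$. For large $n_0$, the monotonicity of $\beta_n$ gives
$$
\frac1{\beta_n^2}\sum_{k=n_0}^n\frac1{k\log k}\le\sum_{k\ge n_0}\frac1{b_k^2}.
$$
Letting $n$ and then $n_0$ tend to infinity, we see that $\beta_n^2/\log\log n\to\infty$. Since $y^2/\log y$ is increasing for $y\ge2$, the second term of \eqref{devS} is $O(i^{-2})$.

In both cases the Borel--Cantelli lemma shows that $\max_{k\le2^{i+1}}\|\Sigma_k\|_\infty/b_{2^i}\to0$ almost surely. Item 1 follows, since $b_n$ is nondecreasing.

{\em Item 2.} Let $M>r$ be an integer. By \eqref{z} and \eqref{fj},
$$
\p(R_j>Mb_{Mj}\,|\,{\mathcal F}_j)\ge C^{-1}(1+Mb_{Mj})^{-1/\gamma},
$$
and the right-hand side is not summable in $j$. By L\'evy's conditional Borel--Cantelli lemma, almost surely $R_j>Mb_{Mj}$ infinitely often. By the ergodic theorem, $\tau_{j+1}\le Mj$ for large $j$. Of the $R_j$ points visited at times $\tau_j,\dots,\tau_{j+1}-1$, all but one lie in $[0,1/2]$. So, for $t\in[1/2,3/4]$,
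$$
\Sigma_{\tau_{j+1}}(t)-\Sigma_{\tau_j}(t)\ge(1-F(3/4))R_j-1 .
$$
Consequently, almost surely,
$$
\limsup_n\frac1{b_n}\int_0^1|\Sigma_n(t)|\,dt\ge\frac18\Big((1-F(3/4))M-\frac1{b_1}\Big).
$$
It remains to let $M\to\infty$. \qed

\section{Extension of the main results to functions of $T^k$.}

Dedecker, Dehling and Taqqu extended \eqref{DDT} to the sequence $g(T^k)$ for $g$ monotonic and H\"older continuous. A uniform approximation requires no continuity. Write $A=A_n$ if $\gamma=1/2$ and $A=A_{n_*}$ if $\gamma>1/2$.

\begin{cor}
For the coupling of Theorem \ref{main}:
\begin{enumerate}
\item Let $g:(0,1)\to{\mathbb R}$ be nondecreasing, and let $u(t)=\sup\{x:g(x)\le t\}$, with $\sup\emptyset=0$. Then
$$
\sup_{t\in{\mathbb R}}\Big|\sum_{k=1}^n\big(\I_{g(T^k)\le t}-\nu(g\le t)\big)-A(u(t))\Big|=O_P(\sqrt n).
$$
For nonincreasing $g$, the same holds with $-A(u(t))$, where $u(t)=\sup\{x:g(x)>t\}$.
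\item Let ${\mathcal V}$ be the set of right continuous functions on $[0,1]$ with total variation at most $1$. Then
$$
\sup_{f\in{\mathcal V}}\Big|\sum_{k=1}^n\big(f(T^k)-\nu(f)\big)+\int_{(0,1]}A\,df\Big|=O_P(\sqrt n).
$$
\end{enumerate}
\end{cor}

\begin{proof}
Since $A$ is continuous, $|nG_n(t-)-A(t)|\le\|nG_n-A\|_\infty$. In Item 1, the sum is $nG_n(u(t))$ or $nG_n(u(t)-)$ if $g$ is nondecreasing, and the opposite of one of these if $g$ is nonincreasing. In Item 2, the sum is $-\int_{(0,1]}nG_n(t-)\,df(t)$.
\end{proof}

\section{Appendix}

\subsection{A maximal inequality for the induced empirical process}

The proof below uses the classical fourth moment method (compare Billingsley (1968), Section 22), keeping track of the size of each interval $I_\ell$.

\begin{prop}\label{p:osc}
With the notation of Section \ref{s:facts}, $\|\max_{m\le n}\omega(Y_m)\|_4\le C\sqrt n$.
\end{prop}

\begin{proof}
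{\em Fourth moments.} Let $Pf={\mathcal L}(qf)/q$ and $Q_kf=P^kf-\mu(f)$. By \eqref{gap}, $\|Q_kf\|_{BV}\le C\rho^k\|f\|_{BV}$ for $k\ge0$. Let $J$ be an interval, $\delta=\mu(J)$, $f=\I_J-\delta$ and $Y_m(J)=\sum_{j<m}f(U_j)$. Since $\mu(f)=0$, for $i,j,k\ge0$,
\begin{align*}
\E\big(f(U_0)f(U_i)f(U_{i+j})f(U_{i+j+k})\big)&=\mu\big(fP^k(fP^j(fP^if))\big)\\
&=\mu\big(fQ_k(fQ_j(fQ_if))\big)+\mu(fQ_if)\,\mu(fQ_kf).
\end{align*}
We have $\mu(|f|)\le2\delta$ and $\|f\|_{BV}\le C$, and $BV$ is a Banach algebra. So this is at most $C\delta\rho^{i+j+k}+C\delta^2\rho^{i+k}$ in absolute value. Summing,
\begin{equation}\label{four}
\E\big(Y_m(J)^4\big)\le C(m\delta+m^2\delta^2).
\end{equation}

{\em Fixed $m$.} Let $\ell_0$ be the first $\ell$ such that $m\mu(I_\ell)<1$. Fix $\ell<\ell_0$ and put $d=\lfloor\log_2(m\mu(I_\ell))\rfloor$. For $0\le i\le d$, divide $I_\ell$ into $2^i$ intervals of equal $\mu$-measure, and let $M_i$ be the maximum of $|Y_m(J)|$ over these intervals. Each of them has measure at least $1/m$, so \eqref{four} gives
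$$
\|M_i\|_4\le C2^{i/4}\big(m2^{-i}\mu(I_\ell)\big)^{1/2}.
$$
If $J'$ is contained in an interval $J$ of level $d$, then $|Y_m(J')|\le|Y_m(J)|+m\mu(J)\le M_d+2$. Every interval $(z_{\ell+1},x]\subset I_\ell$ is a disjoint union of such a $J'$ and of at most one interval of each level. Hence $\|\osc_\ell(Y_m)\|_4\le C\sqrt{m|I_\ell|}$.

For the remaining indices, we bound the sum of the oscillations by the total variation:
$$
\sum_{\ell\ge\ell_0}\osc_\ell(Y_m)\le|Y_m(z_{\ell_0})|+2mH(z_{\ell_0}).
$$
Here $\|Y_m(z_{\ell_0})\|_4\le C\sqrt m$ by \eqref{four}, and
$$
mH(z_{\ell_0})\le Cm\,\mu(I_{\ell_0})^{1/(1+\gamma)}\le Cm^{\gamma/(1+\gamma)}\le C\sqrt m .
$$
By \eqref{sums}, we conclude that $\|\omega(Y_m)\|_4\le C\sqrt m$.

{\em Maximum over $m$.} The functional $\omega$ is a seminorm, and $Y_{m+k}-Y_m$ has the law of $Y_k$. Writing $m$ in base $2$, we get, for every integer $p\geq 0$,
$$
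\Big\|\max_{m\le2^p}\omega(Y_m)\Big\|_4\le\sum_{i=0}^p\Big\|\max_{0\le j<2^{p-i}}\omega\big(Y_{(j+1)2^i}-Y_{j2^i}\big)\Big\|_4\le C\sum_{i=0}^p2^{(p-i)/4}2^{i/2}\le C2^{p/2}.
$$
The proposition follows.
\end{proof}

\subsection{A deviation inequality for the Poisson model}

\begin{prop}\label{p:dev}
For $u\ge1$ and $y\ge2$,
$$
\p\Big(\sup_{s\le u}\|W_s\|_\infty>y\Big)\le\frac{Cu}{y^{1/\gamma}}+C\,\I_{\gamma=1/2}\exp\Big(-\frac{y^2}{Cu\log y}\Big).
$$
\end{prop}

\begin{proof}
Let $M_s(t)=\int_{(0,t]}a(x)\,dX_s(x)$. By \eqref{jumps} and Fubini's theorem,
$$
W_s(t)=\int_{(0,t]}\big(1-(x/t)^\gamma\big)\,dM_s(x)=\frac\gamma{t^\gamma}\int_0^tM_s(x)\,x^{\gamma-1}dx .
$$
Hence $\|W_s\|_\infty\le\|M_s\|_\infty$.

The L\'evy--Ottaviani inequality states that the partial sums $Z_k$ of independent random vectors satisfy $\p(\max_k\|Z_k\|>y)\le3\max_k\p(\|Z_k\|>y/3)$ (Kwapie\'n and Woyczy\'nski (1992), Proposition 1.1.1). The process $M$ has independent increments in $s$ and in $t$. Applying the inequality in each variable on finite grids, and using right continuity,
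$$
\p\Big(\sup_{s\le u}\|M_s\|_\infty>y\Big)\le9\sup_{s\le u,\ t\le1}\p\big(|M_s(t)|>y/9\big).
$$

Now $M_s(t)$ is the sum of $\lceil u\rceil$ independent centered copies of $M_{s/\lceil u\rceil}(t)$. The modulus of this variable is at most $C+\sum a(x_i)$, where the sum runs over the points of $\Pi$ in $(0,1]^2$. The number of these points has moments of all orders, and their heights are uniform. So $\p(|M_{s/\lceil u\rceil}(t)|>x)\le Cx^{-1/\gamma}$ for all $x>0$.

Truncate the summands at level $y$. This changes the sum with probability at most $Cuy^{-1/\gamma}$, and it changes the mean by at most $Cuy^{1-1/\gamma}$. We may assume that the latter quantity is at most $y/18$, since otherwise the proposition is trivial.

If $\gamma>1/2$, the truncated sum has variance at most $Cuy^{2-1/\gamma}$, and Chebyshev's inequality gives the result. If $\gamma=1/2$, its variance $m_2$ is at most $Cu\log y$, and the sum $m_3$ of the centered absolute third moments is at most $Cuy$. By the Fuk--Nagaev inequality (Nagaev (1979), Corollary 1.8), a deviation of size $y/18$ from the mean has probability at most $Cm_3y^{-3}+2\exp(-y^2/(Cm_2))$. This completes the proof.
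\end{proof}

\end{document}
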